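\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\preview}[2]{\medskip\noindent\textbf{Theorem #1.} \textit{#2}\medskip}

\title{Smooth field theories, gerbes and crossed algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the smooth two-dimensional field theories over a manifold, of
arbitrary rank, in terms of crossed Frobenius algebras and closed three-forms.
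Neither thin invariance nor the existence of a curvature is assumed: both follow
from smoothness, in every dimension $d\ge2$. In each such dimension this reduces
the classification of smooth theories to that of homotopy quantum field theories.
Semisimple two-dimensional theories come from gerbes with connection on finite
covers, but there are theories of rank two whose curvature has irrational periods.
\end{abstract}

\section*{Introduction}

Bunke, Turner and Willerton \cite{BTW} identified gerbes with connection on a
manifold $X$ with certain symmetric monoidal functors on a category of surfaces
in $X$. Their functors satisfy three conditions: they have rank one, they are
invariant under thin homotopy, and their values on boundaries are governed by a
closed three-form. Our aim is to remove all three conditions, and to classify the
functors which merely depend smoothly on the surface. We begin with three
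situations in which an answer is known.

\subsection*{Vector bundles}
Parallel transport in a vector bundle with connection is a one-dimensional field
theory over $X$. Barrett \cite{Bar} recovered connections from smooth,
thin-invariant holonomy, and Freed \cite[Appendix B]{Fr} recovered them from
smooth, reparametrisation-invariant transport. Berwick-Evans and Pavlov \cite{BP},
and Ludewig and Stoffel \cite{LS}, proved that the smooth one-dimensional field
theories, of any rank, are exactly the vector bundles with connection. This is
the statement whose two-dimensional analogue we want.

\subsection*{Gerbes}
A gerbe with connection is determined up to isomorphism by its surface holonomy,
which is an element of the Cheeger--Simons group $\widehat H^3(X)$ \cite{CS}. The
main theorem of \cite{BTW} identifies this group with the group of rank one
thin-invariant field theories. Turner \cite{Tur} gave a version in all degrees,
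with chains in place of manifolds. Bunk and Waldorf \cite{BW} constructed a smooth
open-closed theory from a gerbe with D-branes; in their framework thin invariance
is an additional property of a smooth theory.

Dumitrescu \cite{Du} described two-dimensional theories of any rank by generators
and relations, as Frobenius bundles with connection on the free loop space, which
leaves the problem of determining those bundles. Grady and Pavlov \cite{GP} treat
fully extended theories, with thin homotopies built into the bordism category, and
obtain higher gerbes when the target is a delooping of an abelian Lie group. The
theories studied here are neither extended nor invertible.

\subsection*{Homotopy quantum field theories}
A field theory which is invariant under all homotopies is a homotopy quantum field
theory, or HQFT. In dimension two Turaev \cite{Tu1,Tu2} classified these over
aspherical spaces by crossed Frobenius algebras, and Brightwell and Turner
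\cite{BT} treated simply connected spaces. General targets were studied by Porter
and Turaev \cite{PT} and by Staic and Turaev \cite{ST}. Of these results we shall
use only Turaev's.

\subsection*{Outline of this paper}
Fix $d\ge2$. A $d$-dimensional field theory over $X$ is called smooth if its value
on a cobordism $g\colon\Sigma\to X$ varies smoothly when $g$ is varied away from
the boundary. The first step uses nothing but this and diffeomorphism invariance.

\preview{\ref{thm:thin}}{Every smooth field theory is thin-invariant.}

The values of a theory $E$ on constant $(d-1)$-spheres then form a flat bundle
$A_E$ of commutative algebras on $X$. In Theorem~\ref{thm:curv} we show that $E$
has a curvature, which is a closed $(d+1)$-form with values in $A_E$. The curvature
and the restriction to a $d$-skeleton $k\colon K\to X$ are a complete set of
invariants, subject to one compatibility equation for each $(d+1)$-cell.

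\preview{\ref{thm:all}}{Smooth $d$-dimensional field theories over $X$ are
equivalent to compatible pairs $(H,c)$, where $H$ is an HQFT over $K$ and $c$ is a
closed $(d+1)$-form on $X$ with values in $A_H$.}

For $d\ge3$ this is a classification relative to HQFTs; an absolute one would
include, for $X$ a point, a classification of all topological field theories. For
$d=2$ we obtain an explicit answer, which is our main theorem. Choose a CW model
of $X$ with one vertex. Let $F$ be the free group on the one-cells, let
$w_\tau\in F$ be the boundary of the two-cell $\tau$, and write the boundary of a
three-cell $\sigma$ as $\prod_j(f_j\cdot\tau_j)^{n_j}$ with $f_j\in F$.

\preview{\ref{thm:main}}{Smooth two-dimensional field theories over $X$ are
equivalent to triples $(V,u,c)$ consisting of a crossed Frobenius $F$-algebra $V$,
an invertible element $u_\tau\in V_{w_\tau}$ for each two-cell, and a closed
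three-form $c$ with values in the flat bundle defined by $V_1$, such that for each
three-cell $\sigma$
\[\prod_j\varphi_{f_j}(u_{\tau_j})^{n_j}=\exp\Bigl(2\pi i\int_\sigma c\Bigr).\]}

It was suggested in \cite{BTW} that theories of higher rank should be related to
non-abelian gerbes. The theorem shows that the non-abelian data are all contained
in $(V,u)$, and that the curvature always takes values in a commutative algebra.

In Section~\ref{sec:gerbes} we translate the answer into gerbes in two cases. Over
a simply connected manifold, a theory is a commutative Frobenius algebra $A$
together with an $A^\times$-gerbe with connection. Over any manifold, a semisimple
theory is a finite cover carrying a gerbe with connection and a locally constant
function to $\C^\times$. The theorem of \cite{BTW} is the case of the one-sheeted
cover and the function $1$. One might expect every theory to be an HQFT twisted by
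a gerbe, but this is false.

\preview{\ref{thm:hyp}}{Let $X$ be a closed oriented hyperbolic three-manifold.
For every $\lambda\in\C$ there is a smooth two-dimensional field theory of rank
two over $X$ with curvature $\lambda\,\mathrm{vol}\cdot1$.}

An appendix describes differential characters in terms of cells.

\section{Basic definitions}

Throughout, $d\ge2$ and $X$ is a connected, second countable smooth manifold
without boundary. We write $B$ for the open unit ball in $\R^d$ and $D$ for its
closure.

\subsection{$X$-cobordisms and smooth field theories}
An \emph{$X$-object} is a smooth map $\gamma\colon Y\to X$ from a closed oriented
$(d-1)$-manifold. An \emph{$X$-cobordism} is a smooth map $g\colon\Sigma\to X$
from a compact oriented $d$-dimensional cobordism with collars, such that $g$ is
independent of the collar coordinate near $\partial\Sigma$. Two $X$-cobordisms are
identified if they differ by an orientation-preserving diffeomorphism which
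respects the collars near the boundary. Gluing and disjoint union give a symmetric
monoidal category $\cC_X$, whose identities are the constant cylinders.

A \emph{family} of $X$-cobordisms is a smooth map $U\times\Sigma\to X$, with
$U\subset\R^m$ open, whose slices $g_u$ are $X$-cobordisms that all agree on some
fixed neighbourhood of $\partial\Sigma$.

\begin{defn}
A \emph{field theory} over $X$ is a strong symmetric monoidal functor $E$ from
$\cC_X$ to finite-dimensional complex vector spaces. It is \emph{smooth} if
$u\mapsto E(g_u)$ is smooth for every family. Field theories form a groupoid under
monoidal natural isomorphisms.
\end{defn}

\subsection{Thin homotopy}
A \emph{homotopy} $G=(g_t)$ is defined like a family, with $[0,1]$ in place of
$U$. After reparametrising $t$, homotopies can be concatenated and extended to
families over $\R$. A homotopy is \emph{thin} if $dG$ has rank at most $d$
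everywhere; for example, any homotopy that factors through a $d$-manifold is thin.
Let $\cT_X$ be the quotient of $\cC_X$ by thin homotopy. A field theory is
\emph{thin-invariant} if it descends to $\cT_X$, and is an \emph{HQFT} if it is
invariant under all homotopies. By smooth approximation, HQFTs can equally be
defined using continuous maps. They then make sense over CW complexes, and their
groupoid depends only on the homotopy type of the target.

A smooth path of objects $\gamma_t\colon Y\to X$, made stationary near its ends,
is an $X$-cobordism which we call the \emph{cylinder} of the path. Cylinders are
invertible in $\cT_X$. Indeed, the composite of a cylinder with its reverse factors
through $[0,1]\times Y$, and is homotopic there to the identity.

\section{Smoothness and thin invariance}

Here we show that a smooth, diffeomorphism-invariant function of a map has a smooth
gradient. No gluing law is involved. That smoothness gives invariance under limits
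of diffeomorphisms was observed in \cite{Du}; our argument differentiates through
such a limit.

Fix a smooth non-decreasing function $\beta$ which is $0$ on $[0,1]$ and $1$ on
$[2,\infty)$, and put
\[\kappa_\eps(y)=\bigl(\eps+(1-\eps)\beta(|y|)\bigr)\,y,\qquad y\in\R^d.\]
This is smooth in $(\eps,y)\in\R\times\R^d$. It equals $\eps y$ on $D$ and $y$ for
$|y|\ge2$, and it is a diffeomorphism for $0<\eps\le1$.

\begin{prop}\label{prop:grad}
Fix $\Sigma$ and a map on its boundary. Let $Z$ be a function of the
$X$-cobordisms $g\colon\Sigma\to X$ with these boundary values, taking values in a
finite-dimensional vector space $W$. Suppose that $Z$ is smooth on families, and
that $Z(g\circ\psi)=Z(g)$ for every orientation-preserving diffeomorphism $\psi$
which is the identity near $\partial\Sigma$. Then for each $g$ there is a smooth
$d$-form $J_g$ on the interior of $\Sigma$, with values in $\Hom_\R(g^*TX,W)$,
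such that:
\begin{enumerate}
\item[(i)] $\frac{d}{dt}Z(g_t)=\int_\Sigma J_{g_t}(\dot g_t)$ for every
one-parameter family;
\item[(ii)] $J_{g_u}(p)$ is smooth in $(u,p)$ for every family;
\item[(iii)] $J_g(p)$ annihilates $\xi\in T_{g(p)}X$ whenever $\xi$ and the image
of $dg_p$ span a space of dimension at most $d$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a complete Riemannian metric on $X$. For a compact set $C$ in the interior
of $\Sigma$, consider $v\mapsto Z(\exp_g v)$ on the Fr\'echet space of sections of
$g^*TX$ supported in $C$. This map takes smooth curves to smooth curves. Any such
map has a bounded linear derivative and obeys the chain rule
\cite[Theorem 3.18]{KM}, and bounded linear maps on a Fr\'echet space are
continuous. Thus
\[dZ_g(v):=\partial_t|_{t=0}\,Z(\exp_g tv)\]
is a distribution in $v$, and $\frac d{dt}Z(g_t)=dZ_{g_t}(\dot g_t)$. From the
definition, $dZ_{g_u}(v_u)$ is smooth in $u$ when $g_u$ is a family and $v_u$
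varies smoothly with support in a fixed $C$. Also
$dZ_{g\circ\psi}(v\circ\psi)=dZ_g(v)$.

We show that this distribution is smooth. Work in an oriented chart $\R^d$ of the
interior of $\Sigma$. Let $\chi$ be compactly supported and equal to $1$ on $2D$,
and for $p\in B$ let $T_p$ be the time-one flow of the vector field $\chi p$. For
$|\eps|<1$ put $\psi_{p,\eps}=T_p\circ\kappa_\eps$, extended by the identity to
$\Sigma$. These maps depend smoothly on $(p,\eps)$, equal $y\mapsto p+\eps y$ on
$D$, and are diffeomorphisms for $\eps>0$. Take a section $\xi$ of $g^*TX$ over the
chart and a function $b\in C_c^\infty(B)$ with integral one. Then
\[\Phi(p,\eps):=dZ_{g\circ\psi_{p,\eps}}\bigl(b\cdot(\xi\circ\psi_{p,\eps})\bigr)\]
is smooth on all of $B\times(-1,1)$. For $\eps>0$, invariance gives
$\Phi(p,\eps)=dZ_g\bigl(b((\,\cdot-p)/\eps)\,\xi\bigr)$. So if
$h\in C^\infty_c(B)$ and $b_\eps=\eps^{-d}b(\cdot/\eps)$, then
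\[\eps^{-d}\int h(p)\Phi(p,\eps)\,dp=dZ_g\bigl((h*b_\eps)\xi\bigr)
\longrightarrow dZ_g(h\xi)\qquad(\eps\downarrow0).\]
The integral is a smooth function of $\eps$, so the limit is its $d$th Taylor
coefficient:
\[dZ_g(h\xi)=\frac1{d!}\int h(p)\,\partial_\eps^d\Phi(p,0)\,dp.\]
Letting $\xi$ run through a frame proves (i). If $g$ and the frame depend smoothly
on $u$ then so does $\Phi$, which proves (ii).

Invariance under the flow of a compactly supported vector field $\zeta$ gives
$\int J_g(dg(\zeta))=0$. Hence $J_g(p)$ annihilates the image of $dg_p$, and this
proves (iii) when $dg_p$ is injective. Otherwise take $\zeta\neq0$ in the kernel of
$dg_p$. Given any $\xi$, choose a family with $g_0=g$, $g_t(p)=g(p)$ and
$d(g_t)_p\zeta=t\xi$. Then $J_{g_t}(p)$ annihilates $\xi$ for $t\ne0$, and by (ii)
it does so for $t=0$.
\end{proof}

\begin{thm}\label{thm:thin}
Every smooth field theory is thin-invariant.
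\end{thm}

\begin{proof}
Apply the proposition with $Z=E$. Along a thin homotopy the integrand in (i)
vanishes by (iii).
\end{proof}

Continuity in families would not suffice. If $X$ is Riemannian of dimension at
least $d$, then $E(\gamma)=\C$ and $E(g)=\exp(-\mathrm{volume}(g))$ define a
continuous theory which is not thin-invariant.

Definitions such as that of \cite{BW} also ask that the spaces $E(\gamma_u)$ form a
smooth vector bundle when $\gamma_u$ varies smoothly. This structure now comes for
free. Over a ball of parameters, trivialise the spaces $E(\gamma_u)$ by the
cylinders along rays. Attaching these cylinders turns cobordisms with moving
boundary into a family in our sense. So the transition functions, and the maps
induced by such cobordisms, are smooth.

\section{Curvature}

\subsection{Local operators}\label{sec:local}
Let $E$ be thin-invariant. We adapt the usual calculus of local operators in a
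topological field theory.

Let $A_x$ be the value of $E$ on the constant map $S^{d-1}\to\{x\}$. Constant maps
on the disc and on the disc with two holes make $A_x$ a commutative unital algebra.
The cylinder of a path from $x$ to $y$ gives an isomorphism $A_x\to A_y$. It is an
algebra map, because the homotopies needed to see this factor through an interval.
It depends only on the homotopy class of the path, because a homotopy of paths
factors through a square and $d\ge2$. We obtain a flat bundle $A=A_E$ of
commutative algebras on $X$, whose rank is the \emph{rank} of $E$.

Let $g\colon\Sigma\to X$ be a cobordism from $\gamma_0$ to $\gamma_1$. Suppose that
distinct interior points $p_j$ are labelled by elements $a_j\in A_{g(p_j)}$. Choose
disjoint oriented charts $\R^d\to\Sigma$ centred at the $p_j$, and let
$\kappa\colon\Sigma\to\Sigma$ be $\kappa_0$ in each chart and the identity
elsewhere. Remove $\frac12B$ from each chart and regard the new boundary spheres as
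inputs. Then $g\circ\kappa$ restricts to an $X$-cobordism $g^\circ$, and we put
\[E(g;a_1,\dots,a_m)=E(g^\circ)(-\otimes a_1\otimes\dots\otimes a_m)
\colon E(\gamma_0)\to E(\gamma_1).\]

\begin{lem}\label{lem:labels}
This map has the following properties.
\begin{enumerate}
\item[(a)] It is unchanged by a thin homotopy of $g$, if the labels are transported
along the paths $g_t(p_j)$. For an HQFT this holds for every homotopy.
\item[(b)] It is independent of the charts, and is unchanged if the points move
without colliding and the labels are parallel transported.
\item[(c)] A label $1$ may be omitted, and two labels in a small disc may be
replaced by their product.
\end{enumerate}
\end{lem}

\begin{proof}
Given a homotopy $G$, attach to the new inputs of $g_t^\circ$ the cylinders of the
paths $s\mapsto g_{st}(p_j)$. The resulting cobordisms have fixed boundary values,
and form a homotopy $G^\circ$ which factors through $G$. This proves (a).

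A path of systems of charts is induced, on the balls $3D$, by an ambient isotopy
$\psi_t$. The homotopy $g\circ\psi_t$ is thin, and any two systems of charts with
the same centres are joined by a path fixing the centres. So (b) follows from (a)
and diffeomorphism invariance.

For (c), use a thin homotopy $g\circ\kappa_\eps$ to make $g$ constant on the disc
in question. The assertions are then the definitions of the unit and the product.
\end{proof}

For a map $w\colon M\to X$ from a compact connected manifold, let $R(w)$ be the
quotient of a fibre of $w^*A$ by the ideal generated by the elements $\mu(a)-a$,
where $\mu$ runs over the monodromies of $w^*A$. If $M$ is disconnected, let $R(w)$
be the tensor product over its components. Every fibre of $w^*A$ maps to the
commutative algebra $R(w)$, compatibly with parallel transport. A map $M'\to M$
over $X$ induces a homomorphism of these algebras, which is an isomorphism for a
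homotopy equivalence. In particular a homotopy $G$ identifies
$R(g_0)=R(G)=R(g_1)$.

Since $d\ge2$, a label can be carried around any class of loop while avoiding the
other labels. So by Lemma~\ref{lem:labels} there is a linear map
\[R(g)\to\Hom(E(\gamma_0),E(\gamma_1)),\qquad r\mapsto E(g;r),\]
sending $a_1\cdots a_m$ to $E(g;a_1,\dots,a_m)$. It satisfies $E(g;1)=E(g)$ and
\begin{equation}\label{eq:glue}
E(g'\circ g;r'r)=E(g';r')E(g;r),\qquad
E(g\sqcup g';r\otimes r')=E(g;r)\otimes E(g';r').
\end{equation}
By a \emph{disc} we mean an $X$-cobordism $\delta\colon D\to X$ with no input. A
punctured disc is a cylinder, so
\begin{equation}\label{eq:disc}
R(\delta)=A_{\delta(0)}\longrightarrow E(\partial\delta),\quad
r\mapsto E(\delta;r),\quad\text{is an isomorphism.}
\end{equation}

\subsection{The curvature form}
For $c\in\Omega^{d+1}(X;A)$ and a homotopy $G$, regard $G^*c$ as a form with values
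in $R(G)$, and define
\[e_c(G)=\exp\Bigl(2\pi i\int_{[0,1]\times\Sigma}G^*c\Bigr)\in R(G)^\times.\]
This is multiplicative under concatenation, gluing and disjoint union.

\begin{lem}\label{lem:detect}
The form $c$ is determined by the elements $e_c(G)$, where $G$ runs over the
homotopies of discs starting at one given constant disc. If, for all homotopies of
discs, $e_c(G)$ depends only on the ends of $G$, then $c$ is closed.
\end{lem}

\begin{proof}
The logarithmic derivative of $e_c(G|_{[0,t]})$ is
$2\pi i\int_Dg_t^*(\iota_{\dot g_t}c)$. As $X$ is connected, we may prescribe the
one-jet of $g_{1/2}$ at the centre, and then take $\dot g_{1/2}$ to be any section
supported in the interior. This proves the first claim.

For the second, vary $G$ with velocity $v$ supported in the interior of
$[0,1]\times D$. By Stokes' theorem $\int G^*(\iota_v\,dc)=0$. Both $v$ and the
one-jet of $G$ at an interior point are arbitrary, so $dc=0$.
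\end{proof}

\begin{thm}\label{thm:curv}
A field theory $E$ is smooth if and only if it is thin-invariant and there is a
form $c\in\Omega^{d+1}(X;A_E)$ such that
\begin{equation}\label{eq:curv}
E(g_1;r)=E\bigl(g_0;r\,e_c(G)\bigr)
\end{equation}
for every homotopy $G$ and every $r\in R(G)$. The form $c$ is unique and closed.
\end{thm}

We call $c=c_E$ the \emph{curvature} of $E$.

\begin{proof}
Suppose that \eqref{eq:curv} holds. For a family over a ball with centre $u_0$ we
have $E(g_u)=E(g_{u_0};e_c(G_u))$, where $G_u$ is the homotopy along the ray to
$u$. This is smooth in $u$. Uniqueness and closedness follow from \eqref{eq:disc}
and Lemma~\ref{lem:detect}.

Now let $E$ be smooth, and hence thin-invariant. Let $J$ be the gradient given by
Proposition~\ref{prop:grad}. We construct $c$ in four steps.

\emph{Step 1: the gradient is a local operator.}
Let $\rho\colon\R^d\to\R^d$ be a smooth radial map, non-decreasing in the radius,
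which is the identity outside $\frac12<|y|<\frac32$ and equals $y/|y|$ near the
unit sphere. A smooth map $q\colon\R^d\to X$ gives a disc
$\delta(q)=q\circ\rho|_D$. By \eqref{eq:disc} there is a unique real-linear map
$j(q)\colon T_{q(0)}X\to A_{q(0)}$ with
\[J_{\delta(q)}(0)(\xi)=E\bigl(\delta(q);j(q)\xi\bigr)\,dy,
\qquad dy=dy_1\wedge\dots\wedge dy_d.\]
We claim that for any cobordism $g$ and any oriented chart $\alpha\colon\R^d\to\Sigma$
of its interior,
\begin{equation}\label{eq:loc}
(\alpha^*J_g)(0)(\xi)=E\bigl(g;j(g\circ\alpha)\xi\bigr)\,dy.
\end{equation}
Precomposing with $\rho$ in the chart changes $g$ by a thin homotopy, and the
result can be cut along the unit sphere. Thus
$E(g)=E(g')\bigl(-\otimes E(\delta(g\circ\alpha))\bigr)$, where $g'$ does not depend
on the restriction of $g$ to $\alpha(\frac12B)$. Differentiating with respect to
variations supported there, and using \eqref{eq:glue}, gives \eqref{eq:loc}.

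Take $g=\delta(q)$ and a chart with $\alpha(0)=0$ and image in $\frac12B$. Then
\eqref{eq:disc} and \eqref{eq:loc} give $j(q\circ\alpha)=\det(d\alpha_0)\,j(q)$.
The image of $\alpha$ can be as small as we like. It follows that $j(q)$ depends
only on the germ of $q$ at $0$, and that
\begin{equation}\label{eq:det}
j(q\circ M)=\det(M)\,j(q)\qquad\text{for }M\in GL_d^+(\R).
\end{equation}

\emph{Step 2: $j$ is smooth.}
Let $q_u$ depend smoothly on $u$ near $0$. Replace it by
$y\mapsto q_{\chi(y)u}(y)$, where $\chi$ is a cut-off function supported in
$\frac12B$ and equal to $1$ near $0$. The germs are unchanged, and now the discs
$\delta(q_u)$ form a family, so $J_{\delta(q_u)}(0)$ is smooth in $u$. The
isomorphism \eqref{eq:disc} is also smooth in $u$, in a flat trivialisation of $A$.
Indeed, it can be computed with the label outside the support of $\chi$, and then
the punctured discs form a family. Hence $j(q_u)$ is smooth.

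\emph{Step 3: $j$ comes from a differential form.}
Choose a chart $\R^n$ of $X$ and a flat trivialisation of $A$ over it. Write
$q(y)=x+Ly+Q(y)$, where $L$ is linear and $Q$ vanishes to second order at $0$. Then
$Q_\eps(y)=\eps^{-2}Q(\eps y)$ extends smoothly to $\eps=0$, so
\[\Phi(t_1,\dots,t_d,s,\eps)
=j\bigl(y\mapsto x+L(t_1y_1,\dots,t_dy_d)+sQ_\eps(y)\bigr)\]
is smooth. By Proposition~\ref{prop:grad}(iii) and \eqref{eq:disc}, $\Phi$ vanishes
whenever some $t_i$ does. Therefore $\Phi=t_1\cdots t_d\,\Psi$ with $\Psi$ smooth.
Applying \eqref{eq:det} to multiplication by $\eps>0$ gives
\[j(q)=\Psi(\eps,\dots,\eps,\eps^2,\eps),\qquad
j(x+L)=\Psi(\eps,\dots,\eps,0,\eps).\]
Letting $\eps\to0$ we find that $j(q)=j(x+L)$.

By \eqref{eq:det}, the smooth function $j(x+L)$ is positively homogeneous of degree
one in each column $L_i$ of $L$, and so it is linear in each column. Define $c$ by
\[2\pi i\,c_x(\xi,L_1,\dots,L_d)=j(x+L)\xi.\]
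This is multilinear and smooth in $x$, and it does not depend on the chart. It
vanishes on linearly dependent vectors by Proposition~\ref{prop:grad}(iii). Thus
$c\in\Omega^{d+1}(X;A)$.

\emph{Step 4: integration.}
For a homotopy $G$ put $b(t)=2\pi i\int_\Sigma g_t^*(\iota_{\dot g_t}c)\in R(G)$.
By \eqref{eq:loc} and Step~3 we have $\frac d{dt}E(g_t)=E(g_t;b(t))$. Apply this to
the punctured homotopy $G^\circ$ from the proof of Lemma~\ref{lem:labels}. Its
integral has the same image $b(t)$ in $R(G)$, since $\kappa$ has degree one and
$G^\circ$ has rank at most one on the attached cylinders. Hence
\[\tfrac d{dt}E(g_t;r)=E(g_t;r\,b(t))\qquad\text{for all }r\in R(G).\]
So $E\bigl(g_t;r\exp\int_t^1b\bigr)$ is independent of $t$, which is
\eqref{eq:curv}.
\end{proof}

\section{Smooth field theories and homotopy quantum field theories}

\subsection{Thin skeleta}
Fix a countable CW complex $P$ and a homotopy equivalence $P\to X$. We first
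realise the $d$-skeleton $P^d$ by a map on which every $(d+1)$-form vanishes.

\begin{lem}\label{lem:skeleton}
There are a manifold $K$ homotopy equivalent to $P^d$ and a smooth map
$k\colon K\to X$, of rank at most $d$ everywhere, which represents $P^d\to X$.
\end{lem}

\begin{proof}
A countable finite-dimensional complex is homotopy equivalent to an open subset of
a Euclidean space; let $K$ be such a set for $P^d$. Embed $X$ in $\R^N$ with a
tubular retraction $\pi$. Triangulate $X$ so finely that the convex hull of each
simplex lies in the tube, and take a smooth partition of unity $(\lambda_v)$
subordinate to the open stars of the vertices. The map
$\nu(x)=\pi(\sum_v\lambda_v(x)v)$ is homotopic to the identity. A point in the
$d$-skeleton of the triangulation lies in the supports of at most $d+1$ of the
$\lambda_v$, so $\nu$ has rank at most $d$ on a neighbourhood of that skeleton. By
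cellular and smooth approximation, $K\to X$ is homotopic to a smooth map into this
neighbourhood. Compose that map with $\nu$.
\end{proof}

Fix such a \emph{thin skeleton} $k$. It is $d$-connected, and in particular it is
an isomorphism on fundamental groups. So if $H$ is an HQFT over $K$, then $A_H$ is
the pull-back of a flat bundle of algebras on $X$, unique up to unique isomorphism,
which we also call $A_H$.

By a \emph{cell} we mean a disc $s\colon D\to K$ with constant boundary value $y$,
together with a homotopy $G$ in $X$ from the constant disc to $k\circ s$. Cells
represent the elements of the relative homotopy group $\pi_{d+1}(k)$.

\begin{defn}
A \emph{compatible pair} is an HQFT $H$ over $K$ and a closed form
$c\in\Omega^{d+1}(X;A_H)$ such that for every cell $(s,G)$
\begin{equation}\label{eq:cell}
H(s)=e_c(G)\quad\text{in }(A_H)_y.
\end{equation}
An isomorphism of pairs is an isomorphism of HQFTs carrying one form to the other.
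\end{defn}

Both sides of \eqref{eq:cell} are homotopy invariants of the cell; for the right
side use Stokes' theorem, $dc=0$ and $k^*c=0$. Both are multiplicative and commute
with transport of the base point. The $(d+1)$-cells $\sigma$ of $P$ generate
$\pi_{d+1}(k)$ as a module over the fundamental group, so it is enough to impose
\eqref{eq:cell} on these. For a cell $(s,G)$ representing $\sigma$ we write
$\int_\sigma c=\int G^*c$.

\begin{lem}\label{lem:key}
Let $(H,c)$ be a compatible pair, let $g_0,g_1\colon\Sigma\to K$ be cobordisms with
the same boundary values, and let $G$ be a homotopy in $X$ from $kg_0$ to $kg_1$.
Then $H(g_1;r)=H(g_0;r\,e_c(G))$ for all $r\in R(G)$.
\end{lem}

\begin{proof}
The assertion is unaffected by a smooth deformation of the triple $(g_0,g_1,G)$
relative to $\partial\Sigma$. This follows from Lemma~\ref{lem:labels}(a) and
Stokes' theorem, again because $dc=0$ and $k^*c=0$. Continuous deformations can be
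approximated by smooth ones. Choose an embedded disc $D_i$ in the interior of each
component of $\Sigma$. We may assume that $g_0$ is constant near each $D_i$.

Consider the fibration over $X$ whose fibre at $x$ consists of the pairs of a point
$y\in K$ and a path from $x$ to $k(y)$. Its fibre is $(d-1)$-connected. The pairs
$(g_1,G)$ and $(g_0,\text{constant})$ are two lifts of $kg_0$ which agree near
$\partial\Sigma$. The complement of the discs is built from a collar of
$\partial\Sigma$ by handles of index at most $d-1$. So the first lift can be
deformed until it agrees with the second outside the $D_i$ and near their
boundaries.

After this deformation, $(g_1,G)$ restricts to a cell $(s_i,G_i)$ on each $D_i$,
and $G$ is stationary elsewhere. Place the labels representing $r$ outside the
discs and cut along the spheres $\partial D_i$. We obtain
\[H(g_1;r)=H\Bigl(g_0;r\prod_iH(s_i)\Bigr)
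=H\Bigl(g_0;r\prod_ie_c(G_i)\Bigr)=H\bigl(g_0;r\,e_c(G)\bigr).\qedhere\]
\end{proof}

\subsection{The classification in all dimensions}

\begin{thm}\label{thm:all}
The functor $E\mapsto(k^*E,c_E)$ is an equivalence from the groupoid of smooth
$d$-dimensional field theories over $X$ to the groupoid of compatible pairs.
\end{thm}

\begin{proof}
Every homotopy in $K$ becomes thin in $X$, so $k^*E$ is an HQFT by
Theorem~\ref{thm:thin}. Equation \eqref{eq:cell} is a case of \eqref{eq:curv}. So
the functor is well defined.

Let $\cT'$ be the category whose objects are the $K$-objects, and whose morphisms
from $\gamma_0$ to $\gamma_1$ are the morphisms $k\gamma_0\to k\gamma_1$ of
$\cT_X$. Every $X$-object is homotopic to one that factors through $k$, and
cylinders are invertible. Hence $\cT'\to\cT_X$ is an equivalence of symmetric
monoidal categories, and we may regard thin-invariant theories as functors on
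$\cT'$. Since $k$ is $d$-connected, for every cobordism $g$ from $k\gamma_0$ to
$k\gamma_1$ there are a $K$-cobordism $g'$ from $\gamma_0$ to $\gamma_1$ and a
homotopy $G$ from $kg'$ to $g$. If $E$ is smooth with associated pair $(H,c)$, then
\eqref{eq:curv} gives
\begin{equation}\label{eq:recon}
E(g)=H\bigl(g';e_c(G)\bigr).
\end{equation}
An isomorphism of pairs is therefore natural with respect to all morphisms of
$\cT'$, and so comes from a unique isomorphism of theories. Thus our functor is
fully faithful.

Conversely, let $(H,c)$ be a compatible pair. Put $E(\gamma)=H(\gamma)$ on objects
of $\cT'$, and define $E(g)$ by \eqref{eq:recon}. If $(g'',G')$ is a second choice,
apply Lemma~\ref{lem:key} to $G$ followed by the reverse of $G'$, with $r=e_c(G')$.
This gives $H(g'';e_c(G'))=H(g';e_c(G))$, so $E(g)$ is well defined. It is
thin-invariant because $e_c=1$ on thin homotopies. Choices for two cobordisms can
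be glued or placed side by side, so \eqref{eq:glue} shows that $E$ is a symmetric
monoidal functor, with the structure maps of $H$. Taking $G$ stationary shows that
$k^*E=H$.

To check smoothness, attach fixed cylinders to a family $g_u$ so that its boundary
values factor through $k$. Choose $(g',G)$ for $g_{u_0}$, and let $G_u$ be the
homotopy along the ray from $u_0$ to $u$. Then $E(g_u)=H(g';e_c(G)e_c(G_u))$, which
is smooth in $u$. Finally, \eqref{eq:recon} holds both for $c$ and for $c_E$.
Taking $g'$ to be a constant disc and using Lemma~\ref{lem:detect}, we conclude
that $c_E=c$.
\end{proof}

\section{Smooth field theories in dimension two}

From now on $d=2$.

\subsection{Crossed algebras}
We recall Turaev's definition and theorem.

\begin{defn}
Let $F$ be a group. A \emph{crossed Frobenius $F$-algebra} is an $F$-graded unital
associative algebra $V=\bigoplus_{f\in F}V_f$ with finite-dimensional summands,
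together with an action $\varphi$ of $F$ by algebra automorphisms and an invariant
linear map $\eta\colon V_1\to\C$, such that:
\begin{enumerate}
\item[(C1)] $\eta(ab)$ is a non-degenerate pairing of $V_f$ with $V_{f^{-1}}$;
\item[(C2)] $\varphi_h(V_f)=V_{hfh^{-1}}$, and $\varphi_f$ is the identity on $V_f$;
\item[(C3)] $ab=\varphi_f(b)\,a$ for $a\in V_f$ and $b\in V$;
\item[(C4)] $\Tr(a\,\varphi_h\mid V_f)=\Tr(\varphi_{f^{-1}}\,a\mid V_h)$ for
$a\in V_{fhf^{-1}h^{-1}}$, acting by left multiplication.
\end{enumerate}
\end{defn}

\begin{thm}[Turaev \cite{Tu1}, {\cite[Theorem III.3.1]{Tu2}}]\label{thm:turaev}
The groupoid of two-dimensional HQFTs over $K(F,1)$ is equivalent to the groupoid
of crossed Frobenius $F$-algebras.
\end{thm}

Here $V_f$ is the value on a based loop representing $f$. The product comes from a
pair of pants, $\eta$ from a disc with one input, and $\varphi_h$ from a cylinder
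along which the base point traces $h$. The two sides of (C4) compute the value on
$a$ of a torus with one input.

Choose $P$ to have a single vertex and based attaching maps, and let
$F=\pi_1(P^1)$. This group is free and $P^1=K(F,1)$. Let $w_\tau\in F$ be the
boundary of the two-cell $\tau$. An HQFT $H$ over $P^2$ restricts on $P^1$ to a
crossed algebra $V$. Its values on discs with based boundary in $P^1$ define a map
\begin{equation}\label{eq:pi2}
\pi_2(P^2,P^1)\longrightarrow V.
\end{equation}
Gluing on a pair of pants or a cylinder shows that this map is multiplicative and
$F$-equivariant, and it sends the constant disc to $1$. In particular the image
$u_\tau\in V_{w_\tau}$ of $\tau$ is invertible.

The next proposition is the analogue, for the free crossed module
$\pi_2(P^2,P^1)\to F$, of the classification of formal HQFTs in \cite{PT}. We give
a direct proof.

\begin{prop}\label{prop:cells}
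The functor $H\mapsto(V,u)$ is an equivalence from HQFTs over $P^2$ to crossed
Frobenius $F$-algebras equipped with an invertible element $u_\tau\in V_{w_\tau}$
for each two-cell.
\end{prop}

\begin{proof}
Let $P'$ be $P^2$ with the centres of the two-cells removed. It deformation
retracts to $P^1$, so $V$ determines an HQFT $H'$ over $P'$. Every loop in $P^2$ is
homotopic to a loop in $P'$. As in the proof of Theorem~\ref{thm:all}, it is
therefore enough to consider surfaces with boundary in $P'$.

Suppose that elements $u_\tau$ are given. Let $\ell$ be a loop of winding number
$m$ in the punctured cell $\tau$. A homotopy to the standard loop, within the
punctured characteristic disc, identifies $H'(\ell)$ with $V_{w_\tau^m}$. Two such
identifications differ by a power of $\varphi_{w_\tau}$, which fixes $u_\tau^m$ by
(C2). So $u_\tau^m$ is a well-defined element of $H'(\ell)$. Cylinders in the
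punctured cell preserve these elements, pairs of pants there multiply them, and a
disc there has value $u_\tau^0=1$.

Let $g$ be a surface in $P^2$ which is transverse to the centres. Remove a small
disc around each preimage of a centre, apply $H'$, and insert $u_\tau^{\pm1}$ at
each new input, the sign being the local degree. Call the result $H(g)$. It is
independent of the discs and is compatible with gluing and disjoint union.

Every surface is homotopic to a transverse one, so it remains to prove homotopy
invariance. For a generic homotopy between transverse surfaces, the preimage of the
centres is a compact one-manifold in $[0,1]\times\Sigma$, on which $t$ has
non-degenerate critical points with distinct values. Between critical values the
preimages move by an isotopy, and the punctured surface changes by a homotopy in
$P'$ with its new boundary circles staying in the punctured cells. So $H(g_t)$ is
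constant there. Near a critical point choose a small disc in $\Sigma$ which, for
nearby $t$, maps into the open cell with its boundary avoiding the centre. On one
side of the critical value it contains no preimage, and contributes $1$. On the
other side it contains two preimages of opposite signs, and contributes
$u_\tau u_\tau^{-1}=1$. Thus $H$ is an HQFT, and its associated data are $(V,u)$.

Finally, cutting out the same discs shows that every HQFT over $P^2$ is given by
this recipe in terms of its own data. Together with Theorem~\ref{thm:turaev}, this
proves that the functor is fully faithful.
\end{proof}

\subsection{The Main Theorem}
By (C3), $V_1$ is central, and $\varphi_{w_\tau}$ is conjugation by $u_\tau$. So
the action of $F$ on $V_1$ factors through $\pi_1(X)$, and defines a flat bundle
$A_V$ of commutative algebras on $X$. The group $\pi_2(P^2,P^1)$ is generated by
the $F$-translates of the two-cells. For each three-cell $\sigma$ we may therefore
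write the image of its attaching map in this group as
$\prod_j(f_j\cdot\tau_j)^{n_j}$.

\begin{thm}\label{thm:main}
The groupoid of smooth two-dimensional field theories over $X$ is equivalent to the
groupoid of triples $(V,u,c)$, where $V$ is a crossed Frobenius $F$-algebra,
$u_\tau\in V_{w_\tau}$ is invertible for each two-cell $\tau$, and
$c\in\Omega^3(X;A_V)$ is a closed form such that for each three-cell $\sigma$
\begin{equation}\label{eq:main}
\prod_j\varphi_{f_j}(u_{\tau_j})^{n_j}=\exp\Bigl(2\pi i\int_\sigma c\Bigr).
\end{equation}
The isomorphisms of triples are the isomorphisms of crossed algebras that preserve
$u$ and $c$. Under this equivalence $A_E=A_V$, and $c$ is the curvature.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:all}, smooth theories are equivalent to compatible pairs
$(H,c)$. By Proposition~\ref{prop:cells}, HQFTs $H$ over $K\simeq P^2$ are
equivalent to pairs $(V,u)$, and $A_H=A_V$ by construction. Since \eqref{eq:pi2} is
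multiplicative and equivariant, condition \eqref{eq:cell} for $\sigma$ is
\eqref{eq:main}.
\end{proof}

\section{Smooth field theories and gerbes}\label{sec:gerbes}

Let $A$ be a finite-dimensional commutative algebra. Write $\widehat H^3(X;A)$ for
the group of pairs $(S,c)$, where $c\in\Omega^3(X;A)$ is closed and $S$ is a
homomorphism from smooth two-cycles to $A^\times$ satisfying
$S(\partial b)=\exp(2\pi i\int_bc)$. We describe gerbes by their holonomy, and call
such a pair an \emph{$A^\times$-gerbe with connection}. For $A=\C$ this is the
usual group $\widehat H^3(X)$.

\begin{thm}
If $X$ is simply connected, then isomorphism classes of smooth two-dimensional
field theories over $X$ correspond bijectively to isomorphism classes of pairs
consisting of a commutative Frobenius algebra $A$ and an element of
$\widehat H^3(X;A)$.
\end{thm}

\begin{proof}
Choose $P$ without one-cells. Then $F$ is trivial, $V$ is a commutative Frobenius
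algebra $A$, and $u$ is a homomorphism $H_2(P^2)\to A^\times$. Apply
Theorem~\ref{thm:main} and Lemma~\ref{lem:cs}.
\end{proof}

Call $E$ \emph{semisimple} if the fibres of $A_E$ are semisimple algebras.

\begin{thm}\label{thm:ss}
Isomorphism classes of semisimple smooth two-dimensional field theories over $X$
correspond bijectively to isomorphism classes of triples consisting of a finite
cover $\widetilde X\to X$, not necessarily connected, a locally constant function
$\theta\colon\widetilde X\to\C^\times$, and an element of
$\widehat H^3(\widetilde X)$.

In particular the theories of rank one are classified by
$\C^\times\times\widehat H^3(X)$. The theory given by $\theta$ and $(S,c)$ takes the
value $\theta^{\chi(\Sigma)/2}S(g)$ on a closed surface $g\colon\Sigma\to X$.
\end{thm}

\begin{proof}
We first determine $V$, following Turaev's analysis of semisimple crossed algebras
\cite{Tu1}. Let $I$ be a finite $F$-set and $\theta\colon I\to\C^\times$ an
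invariant function. Let $V(I,\theta)$ have a basis of elements $[e,f]$ of degree
$f$, indexed by the pairs with $fe=e$, and set
\[[e,f][e',f']=\delta_{e,e'}[e,ff'],\qquad\varphi_h[e,f]=[he,hfh^{-1}],\qquad
\eta[e,1]=\theta(e).\]
Axioms (C1)--(C3) are immediate. For $a=[e,fhf^{-1}h^{-1}]$, both sides of (C4) are
$1$ if $f$ and $h$ fix $e$, and $0$ otherwise.

Conversely, suppose that $V_1$ is semisimple. Let $I$ be its set of primitive
idempotents, let $\theta=\eta|_I$, and let $F_e$ be the stabiliser of $e\in I$. By
(C3), $eV_f=0$ unless $f\in F_e$. For $f\in F_e$, axiom (C4) with $h=1$ and $a=e$
gives $\dim eV_f=1$, and by (C1) the non-zero elements of $eV_f$ are invertible in
$eV$. The group $F_e$ is free, so $eV\cong\C[F_e]$, and by (C3) it acts on this
algebra by conjugation. Choose such an isomorphism for one $e$ in each orbit and
transport it by $\varphi$. This gives $V\cong V(I,\theta)$.

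Invertible elements $u_\tau$ exist if and only if every $w_\tau$ acts trivially on
$I$, that is, if and only if $I$ is the fibre of a cover $\widetilde X\to X$. Let
$\widetilde P$ be the corresponding cover of $P$. The coefficients of
$u_\tau=\sum_eu(e,\tau)[e,w_\tau]$ form an arbitrary $\C^\times$-valued cellular
two-cochain on $\widetilde P$. The automorphisms of $V(I,\theta)$ which are trivial
on $V_1$ are given by the classes in $H^1(\widetilde P^1;\C^\times)$: a class
multiplies $[e,f]$ by its value on the lift of $f$ at $e$. They change $u$ by
arbitrary coboundaries, so what remains of $u$ is its class in
\[H^2(\widetilde P^2;\C^\times)=\Hom\bigl(H_2(\widetilde P^2),\C^\times\bigr).\]
A form with values in $A_V$ is an ordinary form on $\widetilde X$. The components
of \eqref{eq:main} are the equations of Lemma~\ref{lem:cs} for the three-cells of
$\widetilde P$, and that lemma gives the bijection.

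In rank one, $V=\C[F]$ is the crossed algebra of the theory which ignores the map
to $P^1$ and takes the value $\theta^{\chi(\Sigma)/2}$ on closed surfaces. The
insertions in Proposition~\ref{prop:cells} multiply this by $u(g_*[\Sigma])$. That
proves the formula for surfaces in $K$, and \eqref{eq:recon} extends it to all
surfaces.
\end{proof}

The rank one theories with $\theta=1$ are thin-invariant, and their value on the
boundary of a three-manifold $v$ is $\exp(2\pi i\int v^*c)$. So they are
thin-invariant field theories in the sense of \cite{BTW}. Conversely, for such a
theory $E(g_1)E(g_0)^{-1}=e_c(G)$ by \cite[Lemma 3.4 and Theorem 3.5]{BTW}, so it
is smooth, and it has $\theta=1$. We have thus recovered \cite[Theorem 6.3]{BTW}.

\section{Examples with non-integral curvature}

If $\omega$ is an ordinary three-form and $\omega\cdot1$ is the curvature of an
$A^\times$-gerbe with $A\neq0$, then $\omega$ has integer periods, as one sees by
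applying a homomorphism $A\to\C$. We give two examples of theories whose curvature
fails this test.

\subsection{Projective space}
Let $X=\R P^3$ with its usual cells. Then $F=\langle t\rangle$, the two-cell has
$w_\tau=t^2$, and the three-cell has boundary $(t\cdot\tau)\tau^{-1}$. Put
\[V=\C[x,y,u^{\pm1}]/(x^2,y^2),\qquad x,y\in V_1,\quad u\in V_{t^2}.\]
Let $\varphi_t$ change the signs of $x$, $y$ and $u$, and let $\eta$ be the
coefficient of $xy$. The odd summands vanish and $\varphi_{t^2}$ is the identity,
so (C1)--(C3) hold. Axiom (C4) is clear when $f$ and $h$ have the same parity.
Otherwise it says that $\Tr(a\varphi_t\mid V_1)=0$ for all $a\in V_1$, and this
trace is $1-1-1+1$ times the constant term of $a$.

With $u_\tau=u$, the left side of \eqref{eq:main} is $-1$. So every three-form
$\omega$ on $\R P^3$ with integral $\frac12$ gives a smooth theory of rank four
with curvature $\omega\cdot1$.

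\subsection{Hyperbolic three-manifolds}
The periods need not even be rational. By Theorem~\ref{thm:ss}, the rank in the
following result is the least possible.

\begin{thm}\label{thm:hyp}
Let $X$ be a closed oriented hyperbolic three-manifold. For every $\lambda\in\C$
there is a smooth two-dimensional field theory of rank two over $X$ with curvature
$\lambda\,\mathrm{vol}\cdot1$.
\end{thm}

\begin{proof}
Write $X=\mathbb H^3/\Gamma$. We use the standard facts that abelian subgroups of
$\Gamma$ are cyclic, that a non-trivial cyclic subgroup lies in a unique maximal
one $C$, which is its own normaliser, and that $X_C=\mathbb H^3/C$ deformation
retracts to its unique closed geodesic. Call a surface in $X$ \emph{elementary} if
the fundamental group of each component has cyclic, possibly trivial, image. We
construct an HQFT which vanishes on all other surfaces, and then twist it.

Put $V_1=\C[x]/(x^2)$, with $\eta$ the coefficient of $x$, and $V_f=\C^2$ for
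$1\neq f\in\Gamma$. For $f,h\ne1$, $a\in V_f$ and $b\in V_h$, set $xa=ax=0$ and
\[ab=\begin{cases}(a_1b_1+a_2b_2)\,x&\text{if }fh=1,\\0&\text{otherwise.}\end{cases}\]
Let $\varphi_h\colon V_f\to V_{hfh^{-1}}$ be the identity in these coordinates. The
ideal $\mathfrak m=\C x\oplus\bigoplus_{f\ne1}V_f$ has $\mathfrak m^2=\C x$, and
all triple products in it vanish. So $V$ is associative, and (C1)--(C3) are
immediate. Both sides of (C4) are $2$ for $a=1$ and $0$ for $a\in\mathfrak m$. Let
$H$ be the HQFT over $X=K(\Gamma,1)$ given by Theorem~\ref{thm:turaev}.

These traces show that a torus with one output has value $2x$ if its two
monodromies commute, and $0$ otherwise. Consider a connected surface of genus $l$.
By (C1) we may turn all its boundary circles into inputs. Its value is then
$\eta(a_1\cdots a_m\,t_1\cdots t_l)$, where the $a_i$ are the inputs and the $t_i$
are the values of the handles. This vanishes except in two cases: $l=0$ and at most
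two boundary loops are non-contractible; or $l=1$, the two monodromies commute, and
all boundary loops are contractible. Hence $H(g)=0$ unless $g$ is elementary.

For each loop $\gamma$, up to oriented reparametrisation, choose a smooth two-chain
$z_\gamma$ as follows. If $\gamma$ is contractible it is a disc with boundary
$\gamma$. Otherwise it is a cylinder whose boundary is $\gamma$ minus a closed
geodesic. Given a connected elementary surface $g$, lift it to some $X_C$, and lift
the chain
\[g+\sum_{\gamma\text{ input}}z_\gamma-\sum_{\gamma\text{ output}}z_\gamma\]
along with it. Let $\Vol(g)$ be the integral over this lift of a primitive of the
volume form of $X_C$.

The boundary of the lifted chain is a null-homologous cycle in the closed geodesic
of $X_C$, and any two primitives differ by an exact form. So $\Vol(g)$ does not
depend on the primitive. If $g$ has non-trivial image in $\Gamma$, the cover and
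the lift are unique up to isomorphism. If the image is trivial, the chain is a
cycle which lifts to $\mathbb H^3$, and $\Vol(g)$ is the volume it encloses. So
$\Vol(g)$ is well defined, and we extend it additively to all elementary surfaces.
It vanishes on identities and symmetries. If $g'\circ g$ is elementary then so are
$g$ and $g'$, and restricting a lift of the composite shows that
$\Vol(g'\circ g)=\Vol(g')+\Vol(g)$.

Now put $E(\gamma)=H(\gamma)$, put
\[E(g)=\exp\bigl(2\pi i\lambda\Vol(g)\bigr)H(g)\]
for elementary $g$, and put $E(g)=0$ otherwise. This respects disjoint unions and
elementary composites. If $g'\circ g$ is not elementary, then $E(g')E(g)$ is a
scalar multiple of $H(g'\circ g)=0$, as required. So $E$ is a field theory of rank
two. By Stokes' theorem a homotopy $G$ of elementary surfaces changes $\Vol$ by
$\int G^*\mathrm{vol}$. Hence $E$ is smooth, with curvature
$\lambda\,\mathrm{vol}\cdot1$.
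\end{proof}

\appendix
\section{Appendix: Differential characters and cells}

Let $k\colon K\to X$ be a thin skeleton representing $P^2\to X$, where $P$ may have
any number of vertices, and let $A$ be a finite-dimensional commutative algebra.

\begin{lem}\label{lem:cs}
Restriction along $k$ identifies $\widehat H^3(X;A)$ with the set of pairs $(u,c)$,
where $u\colon H_2(P^2)\to A^\times$ is a homomorphism, $c\in\Omega^3(X;A)$ is
closed, and $u(\partial\sigma)=\exp(2\pi i\int_\sigma c)$ for every three-cell
$\sigma$.
\end{lem}

\begin{proof}
Let $(S,c)\in\widehat H^3(X;A)$. Since $k^*c=0$, the homomorphism $S\circ k_*$ is
trivial on boundaries. It therefore defines $u$ on $H_2(K)=H_2(P^2)$, and the
equations for the three-cells hold.

Conversely, let $(u,c)$ be given. The map $H_2(K)\to H_2(X)$ is onto, so every
smooth two-cycle in $X$ has the form $k_*z+\partial b$, with $z$ a smooth cycle in
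$K$. We are forced to put
\[S(k_*z+\partial b)=u[z]\,\exp\Bigl(2\pi i\int_bc\Bigr).\]
The pairs $(z,b)$ with $k_*z+\partial b=0$ are the relative three-cycles of $k$. On
these the right side depends only on the class in $H_3(k)=H_3(P,P^2)$, because
$dc=0$ and $k^*c=0$. This group is generated by the three-cells, on which the right
side is $1$. So $S$ is well defined, and $(S,c)$ is the unique element restricting
to $(u,c)$.
\end{proof}

\end{document}
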